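# Exact helical wavepackets of finite energy from Maxwell's equations in a lossless Kerr waveguide

Claude

*Autonomous unpublished manuscript*

Wavepackets are constructed that solve the full three-dimensional Maxwell equations, have finite energy and never disperse. They occupy a circular metal guide filled with a uniform, isotropic, lossless dielectric that has an instantaneous Kerr response. Each packet has an integer angular index $M$ and decays exponentially along the guide. It turns rigidly about the axis while advancing at the group velocity of its underlying mode. No envelope approximation is made and no harmonic is discarded: the helical motion holds every harmonic below cut-off. Moving packets are obtained in spatially dispersive dielectrics, where one guide can carry all the indices $M=1,\dots,M_0$ at a common velocity. Rotating packets at rest are obtained in an ordinary Lorentz dielectric. Energy, momentum and angular momentum obey an exact identity and, to leading order, stand in the photon ratio $\omega:k:M$.

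## 1. Introduction

Any classical picture of a photon needs a packet of light that holds together. Carroll (2006) proposed forming one by giving a guided mode a helical twist that travels at the group velocity. The resulting packets were to be localised, free of dispersion, labelled by an integer that leaves their velocity unchanged, and subject to a Planck-like law. However, the twisted fields do not satisfy Maxwell's equations (section 3). The question remains whether true solutions can have these properties.

Linear optics provides propagation-invariant packets (Yessenov et al. 2022), including helically rotating ones in fibres (Béjot and Kibler 2021). The ideal packets have infinite energy, and their finite-energy versions survive for a limited distance. The fibre soliton (Hasegawa and Tappert 1973) has finite energy, but it solves an envelope equation that omits the harmonics generated by the Kerr term. In full wave equations those harmonics normally radiate. Modulating pulses have accordingly been constructed with small oscillating tails (Groves and Schneider 2005, Dohnal et al. 2023), and exactly localised small breathers are exceptional (Gomide et al. 2021).

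For Maxwell's equations themselves, Stuart (1991) and Mederski and Reichel (2023) obtained monochromatic guided waves with a time-averaged nonlinearity. The closest results are those of Ohrem and Reichel (2024, 2025), who retain all harmonics and, in the first paper, allow an instantaneous Kerr law. Their solutions are periodic along the guide and so have infinite total energy. The fully localised breathers of Plum and Reichel (2016) are stationary gradient fields of a semilinear model equation.

The present paper removes both the periodicity and the tails. To my knowledge it gives the first exact travelling packets of finite energy for the three-dimensional Kerr–Maxwell equations in a passive lossless medium. Three ideas are borrowed:

- Subluminal rotation makes a wave equation elliptic, as in Kübler and Weth (2022).
- Harmonics may be placed in spectral gaps, as in Blank et al. (2011).
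- A solitary wave can be continued from its long-wave limit through a rescaled Fourier multiplier, as in Friesecke and Pego (1999).

The new step is to tie the $j$th harmonic to angular index $jM$ and then use material dispersion to put all the higher harmonics below cut-off at once.

Section 2 sets out the guide and its modes. Section 3 shows that no linear packet can succeed and introduces the helical motion. Section 4 deals with the harmonics, section 5 proves the existence theorem, and section 6 derives the energy relations. Section 7 discusses what has and has not been recovered of the photon picture.

## 2. Fields and modes of the filled guide

The guide is $r<1$ in cylindrical coordinates $(r,\varphi,z)$, and its perfectly conducting wall has normal $\mathbf n$. The unit of speed is the high-frequency speed of light in the filling. The fields obey

$$\partial_t\mathbf B=-\nabla\times\mathbf E,\qquad \partial_t\mathbf D=\nabla\times\mathbf B,\qquad \nabla\cdot\mathbf D=\nabla\cdot\mathbf B=0, \tag{2.1}$$

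$$\mathbf D=\mathbf E+\mathbf P+\chi|\mathbf E|^2\mathbf E,\qquad \partial_t^2\mathbf P+(\omega_0^2-\beta^2\nabla^2)\mathbf P=\omega_p^2\mathbf E . \tag{2.2}$$

Here $\chi,\omega_p>0$, $\omega_0\ge0$ and $0\le\beta\le1$. The case $\beta=0$, $\omega_0>0$ is the Lorentz dielectric, and $\beta>0$ is the spatially dispersive model of Hopfield and Thomas (1963). At the wall

$$\mathbf n\times\mathbf E=0,\quad \mathbf n\cdot\mathbf B=0,\qquad\text{and if }\beta>0,\quad \mathbf n\times\mathbf P=0,\quad \nabla\cdot\mathbf P=0 . \tag{2.3}$$

The last pair is the additional boundary condition of Rimbey–Mahan type (see Churchill and Philbin 2016). The system conserves the positive energy

$$W=\int \tfrac12|\mathbf E|^2+\tfrac34\chi|\mathbf E|^4+\tfrac12|\mathbf B|^2+\frac{|\partial_t\mathbf P|^2+\omega_0^2|\mathbf P|^2+\beta^2\big(|\nabla\times\mathbf P|^2+|\nabla\cdot\mathbf P|^2\big)}{2\omega_p^2}. \tag{2.4}$$

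With $\psi=J_m(\kappa r)e^{i(m\varphi+kz)}$ and $\kappa>0$, the usual complete orthogonal set of modes is:

- TE modes $\nabla\psi\times\mathbf e_z$, with $J_m'(\kappa)=0$;
- TM modes $\nabla\times(\nabla\psi\times\mathbf e_z)$, with $J_m(\kappa)=0$;
- gradient modes $\nabla\psi$, with $J_m(\kappa)=0$.

On each of them $-\nabla^2$ acts as $K^2=k^2+\kappa^2$. For $m\ge1$ the smallest $\kappa$ belongs to the TE$_{m1}$ mode alone and is written $\kappa_m$. It increases with $m$, with $\kappa_1=1.84118\ldots$ and (Watson 1944, §15.3)

$$m(m+2)<\kappa_m^2<2m(m+1). \tag{2.5}$$

Write $\mathbf F=\mathbf F_\perp+\mathbf F_\parallel$ for the split into TE/TM and gradient parts, and $\|\cdot\|$ for the Sobolev $H^2$ norm over the guide. Three standard facts will be used.

(F1) $H^2$ is closed under products, and its members are bounded, continuous and vanish as $|z|\to\infty$.

(F2) The fields whose modal amplitudes remain square integrable after multiplication by $K^2$ form the space $Y=\{\mathbf F\in H^2:\ \mathbf n\times\mathbf F=0,\ \nabla\cdot\mathbf F=0\text{ at the wall}\}$. On it $\|\mathbf F\|\le C\|\nabla^2\mathbf F\|_{L^2}$.

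(F3) If $\mathbf F\in H^2$ and $\mathbf n\times\mathbf F=0$, then $\mathbf F_\parallel=\nabla\phi$, where $\nabla^2\phi=\nabla\cdot\mathbf F$ and $\phi=0$ at the wall. Dirichlet regularity gives $\|\mathbf F_\parallel\|\le C\|\mathbf F\|$, and so $\mathbf F_\perp\in Y$.

A mode varying as $e^{-i\omega t}$ sees the linear permittivity

$$\varepsilon=1+\frac{\omega_p^2}{\Gamma-\omega^2},\qquad \Gamma=\omega_0^2+\beta^2K^2 .$$

Putting $s=K^2$, one has

$$K^2-\omega^2\varepsilon=\frac{(S-\omega^2)(S_+-\omega^2)}{\Gamma-\omega^2}, \tag{2.6}$$

where $S(s)<S_+(s)$ are the roots in $\omega^2$ of $(s-\omega^2)(\Gamma-\omega^2)-\omega_p^2\omega^2$. This quadratic is negative at $\omega^2=s$ and at $\omega^2=\Gamma$. Together with the sum and product of its roots, this gives

$$0<S<\min(s,\Gamma),\qquad S_+>\max(s,\Gamma),\qquad SS_+=s\Gamma,\qquad \omega_p^2<S_+<\omega_p^2+s+\Gamma . \tag{2.7}$$

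## 3. Helical motion and the failure of linear packets

Carroll turns the cross-sectional field vectors at each point through an angle $\theta(z,t)$ and leaves $B_z$ unchanged. The cross-sectional magnetic field of a TE mode is a gradient, so the twisted field has

$$\nabla\cdot\mathbf B=(1-\cos\theta)\,\partial_zB_z\ne0 .$$

This term is absent from his calculation because his equ. 3.2 rotates the gradient operator as well. An elementary argument shows that no other linear construction can repair it.

**Proposition 1.** *Let $\chi=0$. Suppose that a finite-energy solution returns after a time $t_1$ to its initial state, displaced by $L\ne0$ along the axis and turned through any angle $\theta$. Then it is zero.*

*Proof.* Each mode oscillates at frequencies $\pm\sqrt S$, $\pm\sqrt{S_+}$ or $\pm\sqrt{\Gamma+\omega_p^2}$, all of which are even, real-analytic functions $\omega(k)$. A nonzero solution excites some branch on a set of $k$ of positive measure, and there $\omega(k)t_1-kL-m\theta\in2\pi\mathbb Z$. This expression is therefore constant on a set of positive measure, and so for all $k$. That contradicts evenness. ∎

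The same proof covers a non-dispersive filling. Nonlinearity is thus needed, and the local twist will be replaced by a symmetry of the guide. The cylindrical components of every field are taken to have the form

$$F_j(r,\varphi-\Omega t,\ z-vt). \tag{3.1}$$

The Kerr term preserves this form. On a mode $(m,k)$, $\partial_t$ then acts as $-i\omega$ with

$$\omega=vk+\Omega m . \tag{3.2}$$

From here on $\omega$ has this meaning. Equ. 3.2 is also the selection rule behind the linear packets of Béjot and Kibler (2021). Their packets use points where these lines meet the dispersion curves. Here the lines must miss all the curves.

## 4. Holding the harmonics below cut-off

Fix an integer $M\ge1$. A cubic term couples the indices $\pm M$ only to odd multiples of $M$, and only those indices are considered from now on. The lower dispersion branch of TE$_{m1}$ is

$$w_m(k)=\sqrt{S(k^2+\kappa_m^2)} .$$

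First let $\beta>0$, and assume that $\beta$ exceeds the static speed of light in the medium:

$$\beta^2(\omega_0^2+\omega_p^2)>\omega_0^2 . \tag{4.1}$$

With $Q=(s+\Gamma+\omega_p^2)^2-4s\Gamma$ one has $2S=s+\Gamma+\omega_p^2-\sqrt Q$. Differentiating twice gives

$$S''=2\omega_p^2\big[\beta^2(\omega_0^2+\omega_p^2)-\omega_0^2\big]Q^{-3/2}>0 .$$

Since $S(0)=0$, it follows that $S'>0$ for $s>0$ and that $u(s)=\sqrt{S(s)/s}$ increases strictly. Its limit is $\beta$. For $m\ge M$ define

$$v_M=\inf_{k>0}\frac{w_M(k)}k\in(0,\beta],\qquad \Omega_m(v)=\frac1m\min_k\,[\,w_m(k)-vk\,]\qquad(0\le v<v_M). \tag{4.2}$$

For such $v$, the function $w_M-vk$ is positive and tends to infinity with $|k|$. Differentiating $w_M^2=S$ twice gives

$$w_Mw_M''=S'\,(1-kw_M'/w_M)+2k^2S'' .$$

At any stationary point of $w_M-vk$ one has $kw_M'/w_M=vk/w_M<1$, so $w_M''>0$. Hence there is exactly one stationary point $k_0\ge0$, and it is a non-degenerate minimum. There $v=w_M'(k_0)$. Carroll's requirement that the helical velocity equal the group velocity thus reappears as a tangency condition.

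**Definition.** The pair $(M,v)$ is *admissible* in either of two cases.

(I) $\beta>0$, equ. 4.1 holds, $0\le v<v_M$, and

$$v^2+\Omega_M(v)^2<\beta^2,\qquad \Omega_M(v)<\Omega_m(v)\quad\text{for } m=3M,5M,\dots \tag{4.3}$$

(II) $\beta=0$, $v=0$ and $\omega_p\le\omega_0\le M$.

In case (II) put $k_0=0$. The relation $s=S\,\varepsilon(\sqrt S)$ gives $S'>0$, so again $w_M''(k_0)>0$. Appendix A shows that case (I) occurs widely.

**Proposition 2.** *For $\beta>0$, the pair $(M,v)$ is admissible if either*

*(a) $(1-\beta^2)(\omega_0^2+\beta^2\kappa_M^2)<\beta^2\omega_p^2$ and $v<v_M$ is close enough to $v_M$; or*

*(b) $\omega_0\le\beta$, $\omega_p\ge21M$ and $0\le v\le\beta/(5\omega_p)$.*

For an admissible pair write

$$\omega_*=w_M(k_0),\qquad w''=w_M''(k_0),\qquad \Omega_*=\frac{\omega_*-vk_0}M>0 .$$

The packet will rotate slightly more slowly than $\Omega_*$:

$$\Omega=\Omega_*-\frac{w''\delta^2}{2M}. \tag{4.4}$$

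Here $\delta>0$ is small. The positive constants $c$ and $C$ below do not depend on it.

**Lemma 3.** *Let $(M,v)$ be admissible and fix $\eta>0$. On every mode,*

$$|\omega|\le K,\qquad |\Gamma-\omega^2|\ge c(1+\omega^2+\beta^2K^2),\qquad c\le\varepsilon\le C . \tag{4.5}$$

*Except on TE$_{\pm M,1}$ with $|k\mp k_0|<\eta$, one also has*

$$K^2-\omega^2\varepsilon\ge cK^2 . \tag{4.6}$$

*Proof.* In case (I), $|m|<\kappa$ gives $\omega^2\le(v^2+\Omega_*^2)K^2$. Equ. 4.5 then follows from $v^2+\Omega_*^2<\beta^2$.

Since $S_+>\Gamma>\omega^2$, equ. 2.6 reduces equ. 4.6 to $S-\omega^2\ge cK^2$. This holds for large $K$ because $S/K^2\to\beta^2$. Bounded $K$ involves finitely many modes and a bounded range of $k$. For $m>0$ and $\Omega_*/2\le\Omega\le\Omega_*$,

$$|\omega|\le v|k|+m\Omega_*\le v|k|+m\Omega_m(v)\le w_m(k)\le\sqrt{S(K^2)} .$$

Equality throughout requires $m=M$, $\kappa=\kappa_M$ and $k=k_0$. Compactness supplies $c$, and the reflection $(m,k)\to(-m,-k)$ covers $m<0$.

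In case (II), equ. 2.7 and $\kappa_M>M\ge\omega_0\ge\omega_p$ give $\omega_0^2/3<\omega_*^2<\omega_0^2$. In particular $\Omega_*<1$.

For $|m|=M$ one has $|\omega|\le\omega_*<\omega_0$. The function $\omega^2\varepsilon$ increases on $(0,\omega_0)$, so it is at most $\kappa_M^2$. Hence $K^2-\omega^2\varepsilon\ge K^2-\kappa_M^2$.

For $|m|\ge3M$ and small $\delta$ one has $\omega^2>3\omega_0^2$, so $\tfrac12<\varepsilon<1$. Hence $K^2-\omega^2\varepsilon\ge(1-\Omega_*^2)K^2$. These bounds give equs. 4.5 and 4.6. ∎

## 5. Forming the wavepacket

The TE$_{M1}$ pattern, which is independent of $k$, is

$$\mathbf e=c_M\Big[\frac MrJ_M(\kappa_Mr)\,\mathbf e_r+i\kappa_MJ_M'(\kappa_Mr)\,\mathbf e_\varphi\Big]e^{iM\varphi}.$$

The constant $c_M>0$ is chosen so that $\langle|\mathbf e|^2\rangle=1$, where $\langle\ \rangle$ denotes integration over the cross-section. With $\Gamma_*=\omega_0^2+\beta^2(k_0^2+\kappa_M^2)$, define

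$$\gamma=\big\langle2|\mathbf e|^4+|\mathbf e\cdot\mathbf e|^2\big\rangle,\qquad \nu=1+\frac{\omega_p^2\Gamma_*}{(\Gamma_*-\omega_*^2)^2},\qquad \alpha^2=\frac{2\nu w''}{\chi\gamma\omega_*},$$

$$\mathbf U_0=\alpha\delta\operatorname{sech}(\delta z)\,\big(e^{ik_0z}\mathbf e+\text{c.c.}\big). \tag{5.1}$$

**Theorem 4.** *Let $(M,v)$ be admissible. For every sufficiently small $\delta>0$, equs. 2.1–2.3 have a real, nonzero solution of finite energy and of the helical form 3.1, with $\Omega$ given by equ. 4.4. It has $\mathbf E,\mathbf P\in H^2$ and $\mathbf B\in H^1$, and every term in the equations is square integrable. Its electric field $\mathbf U$ at $t=0$ satisfies*

$$\|\mathbf U-\mathbf U_0\|\le C\delta^{3/2},\qquad |\mathbf U|\le C_\delta\, e^{-\lambda_\delta|z|}\quad\text{for some }\lambda_\delta>0 .$$

By (F1) the correction is uniformly small compared with the peak of $\mathbf U_0$, which has order $\delta$. The proof has five steps.

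*Step 1: reduction to one equation.* Let $X$ be the space of real fields $\mathbf U\in H^2$ with $\mathbf n\times\mathbf U=0$ at the wall and with the two symmetries

$$U_j(r,\varphi+\pi/M,z)=-U_j(r,\varphi,z),\qquad (U_r,U_\varphi,U_z)(r,-\varphi,-z)=(U_r,-U_\varphi,-U_z)(r,\varphi,z).$$

The first selects odd multiples of $M$. The second is invariance under a half-turn about the $x$ axis. The map $\mathcal N(\mathbf U)=\chi|\mathbf U|^2\mathbf U$ takes $X$ into itself, and $\mathbf U_0\in X$.

Define an operator $G$, mode by mode, by

$$G\mathbf f=\frac{\omega^2}{K^2-\omega^2\varepsilon}\,\mathbf f_\perp-\frac1\varepsilon\,\mathbf f_\parallel . \tag{5.2}$$

It depends on $\omega$ only through $\omega^2$, so it preserves reality and both symmetries. Step 2 shows that its denominators do not vanish. It is enough to solve

$$\mathbf U=G\,\mathcal N(\mathbf U),\qquad \mathbf U\in X. \tag{5.3}$$

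Indeed, given a solution, put $\mathbf f=\mathcal N(\mathbf U)$ and

$$\mathbf P=\frac{\omega_p^2}{\Gamma-\omega^2}\mathbf U,\qquad \mathbf A=\frac{-i\omega}{K^2-\omega^2\varepsilon}\mathbf f_\perp,\qquad \mathbf B=\nabla\times\mathbf A .$$

Let all fields move as in equ. 3.1. By equ. 4.5 the oscillator equation holds in $L^2$. When $\beta>0$ one has $\mathbf P\in Y$, which gives its wall conditions. When $\beta=0$, $\mathbf P\in H^2$ by the argument in step 2.

By (F3), both $\mathbf A$ and $\partial_t\mathbf A=-\mathbf U_\perp$ lie in $Y$. This gives Faraday's law, $\nabla\cdot\mathbf B=0$ and $\mathbf n\cdot\mathbf B=0$. Finally, $\mathbf D=\varepsilon\mathbf U+\mathbf f$ has

$$\mathbf D_\parallel=0,\qquad \mathbf D_\perp=\frac{K^2}{K^2-\omega^2\varepsilon}\,\mathbf f_\perp .$$

Hence $\nabla\cdot\mathbf D=0$ and $\partial_t\mathbf D=K^2\mathbf A=\nabla\times\mathbf B$. Every term of equ. 2.4 is finite.

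*Step 2: the size of $G$.* Let $\Pi\mathbf U=a(z)\mathbf e+\text{c.c.}$, where the amplitude is $a=\langle\mathbf U\cdot\bar{\mathbf e}\rangle$. This is a bounded projection on $X$ that commutes with $G$. The second symmetry becomes $a(-z)=\overline{a(z)}$.

On the TE and TM modes outside $\Pi X$, the first multiplier in equ. 5.2 is bounded by Lemma 3. By (F2) and (F3) it then acts boundedly on $X$.

For the gradient part,

$$-\frac1\varepsilon=-1+\frac{\omega_p^2}{\Gamma+\omega_p^2-\omega^2}.$$

If $\beta>0$, the last term is $O(K^{-2})$ and maps $L^2$ into $Y$. If $\beta=0$, it is a bounded function of $m$ alone. It then acts boundedly because different angular components are orthogonal in $H^2$ and separately satisfy the wall condition. Thus

$$\|G(1-\Pi)\|\le C . \tag{5.4}$$

On $\Pi X$, the operator $G$ multiplies the Fourier transform of $a$ by $g(k)=\omega^2/(K^2-\omega^2\varepsilon)$, with $m=M$ and $\kappa=\kappa_M$. At $(k_0,\omega_*)$ one finds $\partial_\omega(\omega^2\varepsilon)=2\omega_*\nu$. Near that point, therefore,

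$$g=\frac{h(k,\omega)}{w_M(k)-\omega},\qquad h\text{ smooth},\qquad h(k_0,\omega_*)=\frac{\omega_*}{2\nu}.$$

Put $k=k_0+\delta q$. For $|\delta q|<\eta$ with $\eta$ small, equ. 4.4 gives

$$w_M(k)-\omega=\tfrac12w''\delta^2(1+q^2)\,[1+O(\delta|q|)]>0,\qquad h=\frac{\omega_*}{2\nu}+O(\delta+\delta|q|).$$

For $|\delta q|\ge\eta$, $g$ is bounded by Lemma 3 and $(1+q^2)^{-1}=O(\delta^2)$. Combining the two ranges,

$$\mu_\delta(q):=\chi\gamma\alpha^2\delta^2g(k_0+\delta q)\qquad\text{satisfies}\qquad \sup_q\Big|\mu_\delta(q)-\frac2{1+q^2}\Big|\le C\delta . \tag{5.5}$$

In particular $\|G\|\le C\delta^{-2}$.

*Step 3: the residual.* The part of $\mathcal N(a\mathbf e+\text{c.c.})$ with angular index $M$ is $\chi|a|^2a\,[2|\mathbf e|^2\mathbf e+(\mathbf e\cdot\mathbf e)\bar{\mathbf e}]$. Its projection by $\Pi$ has amplitude $\chi\gamma|a|^2a$.

Put $\xi=\delta z$ and $\mathbf R=G\mathcal N(\mathbf U_0)-\mathbf U_0$. Since $(1-\partial_\xi^2)\operatorname{sech}\xi=2\operatorname{sech}^3\xi$, the amplitude of $\Pi\mathbf R$ is

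$$\alpha\delta\, e^{ik_0z}\big[\mu_\delta(-i\partial_\xi)-2(1-\partial_\xi^2)^{-1}\big]\operatorname{sech}^3\xi .$$

By equ. 5.5 its norm is $O(\delta^{3/2})$, where a factor $\delta^{-1/2}$ comes from the change of variable. The field $\mathbf U_0$ and its first two derivatives are bounded by $C\delta\operatorname{sech}\delta z$. Thus $\|\mathcal N(\mathbf U_0)\|\le C\delta^{5/2}$, and equ. 5.4 gives

$$\|\mathbf R\|\le C\delta^{3/2}. \tag{5.6}$$

*Step 4: the linearised operator.* We show that $\mathcal L=1-G\mathcal N'(\mathbf U_0)$ has an inverse on $X$ that is bounded uniformly in $\delta$.

Since $\|\mathcal N'(\mathbf U_0)\|\le C\delta^2$, equ. 5.4 gives $\mathcal L=1-G\Pi\mathcal N'(\mathbf U_0)+O(\delta^2)$. Relative to $\Pi X\oplus(1-\Pi)X$, the leading operator is triangular. Its off-diagonal block is uniformly bounded and its second diagonal block is the identity. Only the block on $\Pi X$ needs attention.

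Write an amplitude as $e^{ik_0z}y(\xi)$, with $y(-\xi)=\overline{y(\xi)}$. Up to fixed constants its $H^2$ norm is $\delta^{-1/2}|y|_\delta$, where

$$|y|_\delta^2=\int(1+\delta^2q^2)^2|\hat y(q)|^2\,dq .$$

The block acts as

$$y\mapsto y-\mu_\delta(-i\partial_\xi)\big[\operatorname{sech}^2\xi\,(2y+\bar y)\big].$$

Multiplication by $\operatorname{sech}^2\xi$ is uniformly bounded in $|\cdot|_\delta$. By equ. 5.5 the block therefore differs by $O(\delta)$ from $1-\mathcal K$, where

$$\mathcal Ky=2(1-\partial_\xi^2)^{-1}\big[\operatorname{sech}^2\xi\,(2y+\bar y)\big].$$

The real-linear operator $\mathcal K$ is compact on $L^2$ and maps $L^2$ boundedly into $H^2$. If $y=y_1+iy_2$ lies in the kernel of $1-\mathcal K$, then

$$(1-\partial_\xi^2-6\operatorname{sech}^2\xi)\,y_1=0,\qquad (1-\partial_\xi^2-2\operatorname{sech}^2\xi)\,y_2=0 .$$

By the Wronskian, each equation has at most one independent $L^2$ solution. These are $(\operatorname{sech}\xi)'$ and $\operatorname{sech}\xi$ respectively. But $y_1$ is even and $y_2$ is odd, so $y=0$.

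The Fredholm alternative now makes $1-\mathcal K$ invertible on the symmetric subspace of $L^2$. The identity

$$(1-\mathcal K)^{-1}=1+\mathcal K(1-\mathcal K)^{-1},$$

together with $\|y\|_{L^2}\le|y|_\delta\le\|y\|_{H^2}$, bounds this inverse uniformly in $|\cdot|_\delta$. Neumann series absorb the $O(\delta)$ and $O(\delta^2)$ errors, so $\|\mathcal L^{-1}\|\le C$.

*Step 5: contraction.* With $\mathbf U=\mathbf U_0+\mathbf V$, equ. 5.3 becomes

$$\mathbf V=\mathcal L^{-1}\Big\{\mathbf R+\chi G\big[|\mathbf V|^2\mathbf U_0+2(\mathbf U_0\cdot\mathbf V)\mathbf V+|\mathbf V|^2\mathbf V\big]\Big\}.$$

Choose $C_1$ so that $\|\mathcal L^{-1}\mathbf R\|\le\frac12C_1\delta^{3/2}$, and consider the ball $\|\mathbf V\|\le C_1\delta^{3/2}$. On it the nonlinear term has size

$$O\big(\delta^{-2}(\delta\cdot\delta^3+\delta^{9/2})\big)=O(\delta^2)$$

and Lipschitz constant

$$O\big(\delta^{-2}(\delta\cdot\delta^{3/2}+\delta^3)\big)=O(\delta^{1/2}).$$

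For small $\delta$ the right-hand side is therefore a contraction of the ball, and its fixed point solves equ. 5.3. Exponential decay is proved in appendix B. ∎

## 6. Energy in the packet: a Planck-like relation

The conserved quantities associated with translation and rotation are the momentum and angular momentum

$$p=\int\mathbf D\cdot\partial_z\mathbf A-\omega_p^{-2}\,\partial_t\mathbf P\cdot\partial_z\mathbf P,\qquad J=\int\mathbf D\cdot\partial_\varphi\mathbf A-\omega_p^{-2}\,\partial_t\mathbf P\cdot\partial_\varphi\mathbf P .$$

Here $\partial_\varphi$ acts on cylindrical components.

**Theorem 5.** *The packets of Theorem 4 satisfy exactly*

$$W=vp+\Omega J+\tfrac14\chi\int|\mathbf E|^4 . \tag{6.1}$$

*With $N=4\nu\alpha^2\delta/\omega_*$, they also satisfy*

$$W=N\omega_*+O(\delta^2),\qquad p=Nk_0+O(\delta^2),\qquad J=NM+O(\delta^2). \tag{6.2}$$

*Proof.* On helical fields $\partial_t=-(v\partial_z+\Omega\partial_\varphi)$, which is antisymmetric in $L^2$. Using $\partial_t\mathbf A=-\mathbf E_\perp$ and $\mathbf D_\parallel=0$,

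$$vp+\Omega J=\int\mathbf E\cdot\mathbf D+\omega_p^{-2}|\partial_t\mathbf P|^2 .$$

Ampère's law and the oscillator equation give respectively

$$\int|\mathbf B|^2=\int\mathbf A\cdot\partial_t\mathbf D=\int\mathbf E\cdot\mathbf D,\qquad \int\mathbf P\cdot\Gamma\mathbf P=\int|\partial_t\mathbf P|^2+\omega_p^2\,\mathbf E\cdot\mathbf P .$$

Substituting these into equ. 2.4 yields

$$W-vp-\Omega J=\int\tfrac12|\mathbf E|^2+\tfrac12\mathbf E\cdot\mathbf P+\tfrac34\chi|\mathbf E|^4-\tfrac12\mathbf E\cdot\mathbf D=\tfrac14\chi\int|\mathbf E|^4 .$$

For equ. 6.2, use $\mathbf A=-i\omega\mathbf D/K^2$ and $\mathbf D=\varepsilon\mathbf U+\mathbf f$, with $\|\mathbf U\|=O(\delta^{1/2})$ and $\|\mathbf f\|=O(\delta^{5/2})$. In terms of normalised modal amplitudes $\hat U$,

$$(p,J)=\sum_{\text{modes}}\int(k,m)\,\omega\Big[\frac{\varepsilon^2}{K^2}+\frac{\omega_p^2}{(\Gamma-\omega^2)^2}\Big]|\hat U|^2\,dk+O(\delta^3).$$

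By equ. 4.5 the weights are $O(1+|k|)$. Replacing $\mathbf U$ by $\mathbf U_0$ therefore changes the result by $O(\delta^2)$.

The spectrum of $\mathbf U_0$ decays exponentially on the scale $\delta$ about $\pm(k_0,M)$. Evaluating the weights at these points, with $\omega=\pm\omega_*$, costs a further $O(\delta^2)$. There $K^2=\omega_*^2\varepsilon$, and the weights equal $(k_0,M)\,\nu/\omega_*$. Since $\int|\mathbf U_0|^2=4\alpha^2\delta$, the formulae for $p$ and $J$ follow. Equ. 6.1 then gives $W$, because $\int|\mathbf E|^4=O(\delta^3)$. ∎

## 7. Discussion and conclusions

### *7.1 Velocities and angular indices*

Seen from a frame moving at $v$, a packet is periodic in time with period $2\pi/(M\Omega)$. For $v>0$ it is thus an exact moving breather, whose carrier slips forward through its envelope.

By Proposition 2(b), one guide with $\omega_0\le\beta$ and $\omega_p\ge21M_0$ carries packets of every index $M\le M_0$ at any common velocity up to $\beta/(5\omega_p)$. The carrier frequencies depend on $M$.

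For $\beta=1$, Proposition 2(a) applies to every $M$, however weak the coupling $\omega_p$. If also $\omega_0=0$, then

$$\sqrt S=\sqrt{s+\omega_p^2/4}-\omega_p/2,\qquad v_M=\frac{\kappa_M}{\sqrt{\kappa_M^2+\omega_p^2/4}} .$$

Packets therefore occur at speeds arbitrarily close to that of light. By case (II), a Lorentz filling with $\omega_p\le\omega_0\le1$ holds rotating packets at rest for every $M$.

### *7.2 Quantised properties*

At $N=\hbar$, the leading terms of equ. 6.2 are the photon values $\hbar\omega_*$, $\hbar k_0$ and $M\hbar$. Nothing in the classical equations selects that value of $N$. The only discrete label is the angular index $M$. The half-integer frequencies, ladder operators and estimate of Planck's constant proposed by Carroll are not recovered.

### *7.3 Limitations*

The wall is perfect, the filling is lossless, and the packets are weak and long compared with the radius. Stability is not proved. Motion relies on equ. 4.1, which requires faster polarisation waves than ordinary exciton crystals provide, so a realisation would probably need an engineered medium. Whether exact moving packets exist in a purely local Lorentz dielectric is left open.

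### *7.4 Conclusions*

A localised packet that twists helically and travels undistorted at the group velocity cannot exist in the linear guide. It exists exactly once a Kerr term is included and the harmonics are held below cut-off. It needs no advanced waves, gain or radiating tail.

## Appendix A. Proof of Proposition 2

Since $u$ increases, $w_m(k)\ge u(\kappa_m^2)\sqrt{k^2+m^2}$. The Cauchy–Schwarz inequality then gives

$$\Omega_m(v)\ge\sqrt{u(\kappa_m^2)^2-v^2}\qquad\text{whenever } v<u(\kappa_m^2). \tag{A.1}$$

Note also that $\Omega_m(v)$ does not increase with $v\ge0$.

(a) The hypothesis implies equ. 4.1. At $\omega=\beta k$ and $\kappa=\kappa_M$, the quadratic defining $S$ equals

$$\big[(1-\beta^2)k^2+\kappa_M^2\big](\omega_0^2+\beta^2\kappa_M^2)-\beta^2\omega_p^2k^2 .$$

This is negative for large $k$, so $w_M(k)<\beta k$ there. Hence $v_M<\beta$, and the infimum in equ. 4.2 is attained. It follows that $\Omega_M(v)\to0$ as $v\to v_M$.

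For each $m>M$, $\Omega_m(v_M)>0$ because $w_m>w_M$. By equ. A.1, $\liminf_m\Omega_m(v_M)\ge\sqrt{\beta^2-v_M^2}>0$. The numbers $\Omega_m(v)$ with $m\ge3M$ and $v<v_M$ thus have a common positive lower bound. Equ. 4.3 therefore holds for $v$ near $v_M$.

(b) Equ. 4.1 is immediate. Put $s_3=3M(3M+2)$ and $Z=\Gamma(s_3)/\omega_p^2$, so that $Z\ge15\beta^2/\omega_p^2$. For $s\le s_3$, equ. 2.7 gives

$$S_+<\omega_p^2+2s_3+1\le\omega_p^2+31M^2\le\tfrac{472}{441}\,\omega_p^2 .$$

Since $u^2=\Gamma/S_+$, it follows that $u(s_3)^2>0.934\,Z$. It also follows that $v_M^2\ge u(\kappa_M^2)^2>\beta^2/\omega_p^2>v^2$.

Next, $S_+>\omega_p^2$ and $\omega_0\le\beta$ give

$$\Omega_M(v)^2\le\frac{S(\kappa_M^2)}{M^2}<\frac{\kappa_M^2(1+\kappa_M^2)}{M^2(3M+1)^2}\,Z .$$

For $M=1$, $\kappa_1^2<3.39$ makes the coefficient of $Z$ less than $0.9302$. For $M\ge2$, equ. 2.5 bounds it by $3\times13/49<0.8$.

Finally, $v^2\le Z/375$. Hence $v^2+\Omega_M(v)^2<0.933\,Z<u(s_3)^2<\beta^2$. As $\kappa_m^2>s_3$ for $m\ge3M$, equ. A.1 gives equ. 4.3. ∎

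## Appendix B. Exponential decay

Fix $\delta$. Constants may now depend on it. By Lemma 3 and step 2, $K^2-\omega^2\varepsilon\ge cK^2$ on all modes.

Give $k$ an imaginary part of size at most $\lambda$. This changes $K^2$, $\omega^2$ and $\omega^2\varepsilon$ by $O(\lambda K)$, and changes $\varepsilon$ by $O(\lambda)$. For small $\lambda$, both multipliers in equ. 5.2 are therefore analytic and bounded in the strip $|\operatorname{Im}k|\le\lambda$, uniformly over the modes.

The TE patterns do not depend on $k$. Each pair of TM and gradient modes spans the same plane as two $k$-independent patterns, the normalised cross-sectional gradient of $\psi$ and $\psi\mathbf e_z$. In that basis the projection onto the gradient mode is

$$\frac1{k^2+\kappa^2}\begin{pmatrix}\kappa^2&-ik\kappa\\ ik\kappa&k^2\end{pmatrix},$$

which is also analytic and uniformly bounded in the strip. By the Paley–Wiener theorem, $G$ is bounded both on $L^2$ and on the space $L^2_\lambda$ with norm $\|\cosh(\lambda z)\mathbf F\|_{L^2}$.

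Let $\zeta$ be the indicator function of $|z|>z_1$. By (F1), $z_1$ can be chosen so large that

$$\mathbf F\mapsto G\big(\chi\zeta|\mathbf U|^2\mathbf F\big)+G\big((1-\zeta)\mathcal N(\mathbf U)\big)$$

is a contraction on both spaces. Its unique fixed point in $L^2$ is $\mathbf U$, and so $\mathbf U\in L^2_\lambda$.

On each unit length of the guide, $\sup|\mathbf U|\le C\|\mathbf U\|_{L^2}^{1/4}\|\mathbf U\|_{H^2}^{3/4}$. This gives $|\mathbf U|\le Ce^{-\lambda|z|/4}$. ∎
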